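# Dynamical Systems and Poisson Structures on Compact Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical system in $\mathbb R^n$ is known to be $(n-1)$-Hamiltonian near every point that is not an equilibrium. For $n\ge3$ we replace the point by an arbitrary compact set $K$ without equilibria, and give necessary and sufficient conditions for the same conclusion. If $K$ contains no complete orbit, we also find the exact number of Hamiltonian structures near $K$. It is $0$, $\rho(n)-1$ or $n-1$, where $\rho$ is the Radon–Hurwitz function. Near a closed ball containing no complete orbit, one continuous invariant function without local maxima forces the existence of $n-1$ smooth independent ones. The proof extends the submersion theorem of Phillips to orbit spaces that are not Hausdorff.

## 1. Introduction

The Hamiltonian formulation of a dynamical system

$$\dot x=X(x),\qquad x=(x^1,\dots,x^n),\tag{1}$$

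consists of a function $H$ and a skew-symmetric matrix $J(x)$ such that $X=J\nabla H$ and

$$J^{li}\partial_lJ^{jk}+J^{lj}\partial_lJ^{ki}+J^{lk}\partial_lJ^{ij}=0.\tag{2}$$

Gürses, Guseinov and Zheltukhin [1] showed that (1) has $n-1$ such formulations near any point where $X\ne0$, and that it is super-integrable there. They build the Poisson structures from $n-1$ independent local solutions of $X\cdot\nabla H=0$.

Later work has looked for global versions. Avendaño-Camacho, García-Mendoza, Ruíz-Pantaleón and Velasco-Barreras [2] obtain $n-1$ compatible structures wherever $n-1$ independent invariant functions are given. Developing a construction of Hojman [3], they also decide when a proper $\mathbb R$-action, or a periodic flow without equilibria, is Hamiltonian on the whole manifold. In these results either the invariant functions are assumed or the orbit space is Hausdorff. Işim Efe and Abadoğlu [4] study characteristic classes as obstructions for $n=3$. For $n=2$ there is a classical theorem of Kamke (see [5]): a field without zeros in the plane has, on every bounded domain, an invariant function without critical points. This statement is false in $\mathbb R^3$ (Example 1).

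Here we determine, for every $n\ge3$, the compact sets $K$ without equilibria near which the theorem of [1] holds (Theorem 8). When $K$ contains no complete orbit, we decide for every $k$ whether there are $k$ compatible structures. Only two obstructions occur. One is the maximum principle: the orbit space must have no nonempty compact open subset. The other is that the normal bundle of $X$ must have $k$ independent sections. In $\mathbb R^n$ we express the second obstruction through the indices of $X$ (Theorem 9).

The main difference from earlier work is that we assume neither invariant functions nor a Hausdorff orbit space. For a Hausdorff orbit manifold, the invariant functions are supplied by the theorem of Phillips [6]. In general, an orbit that touches the boundary of the domain splits into several orbits, and the orbit space branches. A critical point then cannot simply be pushed out of the domain, because a change on one branch forces changes on the others. We overcome this by treating two branches as the two sides of a fold and applying a theorem of Eliashberg [7].

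Section 2 reduces the problem to the existence of invariant functions. Section 3 constructs these functions. Section 4 gives the explicit answer in $\mathbb R^n$, with examples and a classification.

## 2. Poisson Structures and Invariant Functions

Let $X$ be a smooth autonomous vector field with local flow $\varphi_t$ on a manifold $M$ of dimension $n\ge3$, and put $m=n-1$. Let $K\subset M$ be a nonempty compact set on which $X\neq0$. "Near $K$" means on some open neighborhood of $K$, so we may discard the zeros of $X$ from $M$.

Two points are *$U$-connected* if an orbit arc lying in the set $U$ joins them. A function on an open set $U$ is *invariant* if it has equal values at $U$-connected points. A continuous 1-form is *invariant* if in each flow box it is pulled back from the base. Independence of forms, or of the differentials of functions, is always required at every point.

**Definition 1.** *The system is $k$-Hamiltonian on $U$ if there are smooth, pairwise compatible Poisson structures $J_1,\dots,J_k$ and smooth functions $H_1,\dots,H_k$ on $U$ with*

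$$J_a\nabla H_b=\delta_{ab}X.\tag{3}$$

For $k=1$ this says that the system is Hamiltonian. For $k=n-1$ it is the relation obtained in [1] and [2].

**Definition 2.** *The set $K$ is nontrapping if it contains no complete orbit. It is tame if every complete orbit in $K$ is periodic and has the identity as the germ of its Poincaré map. A core in an open set $U$ is a nonempty compact set $C\subset U$ whose saturation, the set of points $U$-connected to $C$, is open.*

Nontrapping sets are tame. A core projects onto a compact open subset of the orbit space of $U$. A closed hypersurface transverse to $X$ is the simplest example.

**Lemma 3.**

*(a) The functions $H_b$ in (3) are invariant and independent.*

*(b) If $U$ carries a continuous invariant function without local maxima, then $U$ has no core.*

*(c) If there are $n-1$ independent invariant functions near $K$, then $K$ is tame.*

**Proof.** (a) Skew-symmetry of $J_b$ gives $X(H_b)=0$. Applying $J_a$ to a relation $\sum c_b\nabla H_b=0$ gives $c_aX=0$.

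(b) The maximum of the function on a core would also be its maximum on the open saturation.

(c) A complete orbit in $K$ is a component of a regular common level curve. It is therefore compact, hence periodic. The functions are coordinates on a transversal, and the Poincaré map preserves them. $\Box$

**Lemma 4.** *Let $K$ be tame and let $U$ be a neighborhood of $K$.*

*(a) $K$ has a tame compact neighborhood in $U$.*

*(b) Each $p\in K$ lies in an open tube $V\subset U$, with a projection $\pi$ along orbits onto a transversal disc through $p$. Either $V$ is fibered by periodic orbits, or it is a flow box whose two closed ends miss $K$. In both cases $K$-connected points of $V$ have the same projection.*

*(c) Near $K$ there is a smooth invariant partition of unity subordinate to finitely many such tubes.*

**Proof.** The union $\Pi$ of the periodic orbits with identity Poincaré map is open and invariant. If (a) failed, shrinking neighborhoods of $K$ would contain complete orbits outside $\Pi$. A limit point of these orbits would lie on a complete orbit in $K\setminus\Pi$, which is impossible.

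If a half-orbit of $p$ stays in $K$, its limit set lies in $\Pi$. Then $p\in\Pi$, and the nearby periodic orbits form the tube. Otherwise the maximal orbit arc through $p$ in $K$ is compact. Prolong it slightly to an embedded arc in $U$ with endpoints outside $K$, and take a thin flow box around it. This proves (b).

For (c), pull back a bump function by $\pi$ and extend it by zero. The result is smooth and invariant away from the ends of the tube, hence near $K$. Finitely many such functions have a positive sum on $K$. Divide by this sum. $\Box$

The next lemma uses the structures $X\wedge Y$ of [3] and [2].

**Lemma 5.** *If $K$ is tame and there are $k$ independent invariant functions $H_a$ near $K$, then the system is $k$-Hamiltonian near $K$.*

**Proof.** In each tube the $H_b$ descend to the base. Choose fields $Y_a$ on the base with $Y_a(H_b)=\delta_{ab}$ and lift them to the tube. Then $[X,Y_a]$ is proportional to $X$. Both properties survive patching with an invariant partition of unity. Put

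$$J_a^{ij}=X^iY_a^j-Y_a^iX^j.$$

Then (3) holds. For $Y=\sum c_aY_a$ with constant $c_a$, the Schouten bracket is

$$[X\wedge Y,X\wedge Y]=\pm2X\wedge Y\wedge[X,Y]=0.$$

Hence every linear combination of the $J_a$ satisfies (2). $\Box$

**Lemma 6.** *Let $K$ be nontrapping. Then $X(\tau)=1$ has a smooth solution near $K$. If the normal bundle $TM/\mathbb RX$ has $k$ independent continuous sections over $K$, then there are $k$ independent invariant 1-forms near $K$.*

The first assertion goes back to Duistermaat and Hörmander [8].

**Proof.** The sections give independent 1-forms $\beta_a$ with $\beta_a(X)=0$ on a neighborhood $U$ of $K$. All the tubes of Lemma 4 are now flow boxes in $U$. Let $t_j$ be their time coordinates, vanishing on the bases, and let $\chi_j$ be the partition of unity. Then $\tau=\sum\chi_jt_j$ satisfies $X(\tau)=1$.

For $p$ near $K$, consider the times $t$ for which the arc from $p$ to $\varphi_{-t}(p)$ lies in $U$. They form an interval containing every $t_j(p)$ with $\chi_j(p)\ne0$, and therefore containing $\tau(p)$. So $r(p)=\varphi_{-\tau(p)}(p)$ is a smooth map into $U$. It is constant along orbits and induces isomorphisms of the normal spaces. The forms $r^*\beta_a$ are thus invariant and independent. $\Box$

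## 3. Existence of Invariant Functions

A *formal submersion* of an $m$-manifold $V$ to $\mathbb R^k$ is a pair $s=(f,\alpha)$, where $f:V\to\mathbb R^k$ is continuous and $\alpha$ is a continuous $\mathbb R^k$-valued 1-form of rank $k$. It is *holonomic* at a point if, near that point, $f$ is smooth and $df=\alpha$. The closed set where this fails is its *defect*.

We use three known results. In the first two, $P\subset V$ is a compact polyhedron of positive codimension.

**(F1)** (Gromov's local $h$-principle, relative form; [9, §7.2].) *Let $A$ be a closed set disjoint from the defect of $s$. Then $s$ can be made holonomic along $P$ by a change whose support is compact, misses $A$, and lies in any prescribed neighborhood of $P$.* The usual statement gives a homotopy near $P$. Cutting it off gives this version.

**(F2)** (Holonomic approximation; [9, Theorem 3.1.1].) *For a vector-valued 1-form $\beta$ near $P$ there are a diffeomorphism $h$, joined to the identity by an arbitrarily $C^0$-small isotopy, and a smooth map $g$ near $h(P)$ with $dg$ arbitrarily close to $\beta$.*

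**(F3)** (Eliashberg's folding theorem, relative form; [7, Theorem 2.2], see also [10, §2].) *Let $m\ge2$, and let $\Sigma$ be a hypersurface that is a closed subset of $V$. Let $A$ be a closed set whose complement is connected, is relatively compact, and meets $\Sigma$. Suppose that a continuous $\mathbb R^m$-valued 1-form on $V$ is invertible off $\Sigma$, and that near $A\cup\Sigma$ it is the differential of a map $G_0$ with a fold along $\Sigma$. Then some smooth map $G:V\to\mathbb R^m$ equals $G_0$ on $A$, has a fold along $\Sigma$, and is a local diffeomorphism elsewhere.*

A fold has the local form $(u_1,u_2,\dots,u_m)\mapsto(u_1^2,u_2,\dots,u_m)$.

**Theorem 7.** *Let $K$ be tame. Suppose that a neighborhood $U$ of $K$ has no core and carries $k$ independent invariant 1-forms. Then there are $k$ smooth independent invariant functions near $K$.*

**Proof.** We build a finite branched model of the orbit space, related to the flow spines of [11], and order its pieces. We then remove the defect of a formal submersion piece by piece.

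**Step 1. The model.** Choose a tame compact neighborhood $K_1\subset U$ of $K$. Apply Lemma 4(b) to $K_1$ and shrink the tubes. This covers $K$ by finitely many flow boxes $V_l\subset K_1$, in each of which two points are $K_1$-connected exactly when they have the same projection.

Next cover $K$ by finitely many smaller flow boxes $B_i$, so small that any two which meet lie in a common $V_l$. Take the base $T_i$ of $B_i$ in a horizontal section of some $V_l$, and identify it with $\{|x|<2\}\subset\mathbb R^m$. Arrange that the parts of the $B_i$ over $\{|x|<1\}$ already cover $K$.

Call $i,j$ *adjacent* if $B_i\cap B_j\neq\emptyset$. Call $x\in T_i$ and $x'\in T_j$ *linked* if $i,j$ are adjacent and $x,x'$ are $K_1$-connected. This means that they have the same projection in the common $V_l$. The linked pairs therefore form a closed subset of $T_i\times T_j$, which is the graph of a diffeomorphism between open sets.

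Distinct points of one $T_j$ are never $K_1$-connected. Hence chains of links starting at $x\in T_i$ reach at most one point $g_{ij}(x)$ of $T_j$, and $g_{ij}$ is a diffeomorphism between open sets.

By Sard's theorem there are radii $r_j\in(1,2)$ such that, for every $i$ and every index set $I$, the point $(r_j^2)_{j\in I}$ is a regular value of $(|g_{ij}|^2)_{j\in I}$. Put

$$D_i=\{|x|\le r_i\},\qquad D=\bigsqcup D_i\subset T=\bigsqcup T_i.$$

Let $q:D\to Y$ be the quotient by chains of links lying in $D$. Each class has at most one point in each $D_i$, so chains of bounded length suffice. The equivalence relation is therefore closed, and $Y$ is compact Hausdorff.

Let $y\in Y$ be the class $\{x_i:i\in I\}$, and let $c$ be the number of its points on $\partial D$. Use the maps $g_{ij}$ to identify small neighborhoods $O_i\subset T_i$ of the $x_i$ with one open cube $\Delta$ centered at $0$. By the choice of radii, we can take coordinates in which $c$ of the sets $O_i\cap D_i$ are the half-cubes $\{u_1\ge0\},\dots,\{u_c\ge0\}$, and the others are all of $\Delta$. If $\Delta$ is small, no point of $O_i$ is linked to a point of $D_j$ with $j\notin I$. Then $O=q(\bigcup_{i\in I} O_i\cap D_i)$ is open in $Y$. We call it a *chart* at $y$.

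The points of $O$ over $u\in\Delta$ correspond to the components of the adjacency graph on $\{i\in I:u\in D_i\}$. The hyperplanes $u_1=0,\dots,u_c=0$ divide $\Delta$ into open *orthants*. Over each orthant, $O$ consists of finitely many disjoint copies of it, possibly none. We call these copies *sheets*. Their union is dense in $O$.

Let $W=q(\partial D)$. Then $Y\setminus W$ is an $m$-manifold, over which $q$ is a finite covering. Its components will be called *sectors*. There are finitely many, since finitely many charts cover $Y$ and each sheet lies in one sector. A point with $c=1$ is a *junction*. Its two *sides* are $\Delta_\pm=\{\pm u_1>0\}$.

A *system* is a formal submersion of $T$ to $\mathbb R^k$ whose germs at linked points of $D$ correspond under the $g_{ij}$. Its defect in $D$ descends to a closed subset of $Y$. The given invariant forms, with $f=0$, define a system.

It suffices to find a system with empty defect in $Y$. Indeed, extend its map $f$ constantly along orbits to the part of $B_i$ over $\operatorname{int}D_i$. Where two such parts meet, the base points are linked, so the extensions agree. We obtain an invariant submersion near $K$.

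**Step 2. Ordering the sectors.** We claim that for every nonempty set $S$ of sectors, some junction has a sheet from $S$ on exactly one side.

Suppose not, and let $Z$ be the closure of the union of the sectors in $S$. In a chart at $y\in Z$, some orthant is covered by a sheet $\sigma$ from $S$. Take a neighboring orthant, and a point $y'\in\bar\sigma$ over the interior of the common face. If $y'\notin W$, the sector of $\sigma$ continues across the face. Otherwise $y'$ is a junction, and by assumption its other side also has a sheet from $S$. Repeating this, we see that every orthant is covered by a sheet from $S$. Thus $Z\cap O$ projects onto all of $\Delta$.

Let $C\subset U$ be the image of the compact set $q^{-1}(Z)$. We have shown that each point of $C$ lies in an open transversal disc $O_i$ whose points are all $U$-connected to $C$. Hence $C$ is a core, a contradiction.

Applying the claim repeatedly to the sectors not yet listed, we order them as $L_1,\dots,L_p$ so that:

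$(*)$ *For each $\nu$, some junction has a sheet of $L_\nu$ on one side, while all sheets on its other side belong to $L_1,\dots,L_{\nu-1}$.*

**Step 3. Removing the defect from $W$.** Let $W_c$ be the closed set of classes with at least $c$ points on $\partial D$. Thus $W_1=W$ and $W_{m+1}=\emptyset$. Suppose that the defect misses $W_{c+1}$, where $c\ge1$.

In a chart at a point of $W_c\setminus W_{c+1}$, the set $W_c\cap O$ is a single copy of

$$\Delta_0=\{u_1=\dots=u_c=0\}.$$

The restrictions of any system to the various $O_i$ agree near $\Delta_0$. So a change with compact support sufficiently close to $\Delta_0$, made on all the $O_i$ at once, again gives a system.

Cover the part of the defect in $W_c$ by the relative interiors of finitely many compact cubes $P_1,\dots,P_e$ in such sets $\Delta_0$. Let $A_0$ be the complement of these interiors in $W_c$. Apply (F1) to each $P_j$ in turn, keeping the system fixed near $A_0\cup P_1\cup\dots\cup P_{j-1}$. The defect then misses $W_c$. By descending induction we make it miss $W$.

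**Step 4. Moving the defect across a junction.** Suppose that the defect misses $W$. Let $L$ be a sector, and let $y$ be a junction with a sheet $\sigma$ of $L$ over $\Delta_-$ and no sheet of $L$ over $\Delta_+$. We remove the defect from $L$, creating new defect only in sheets over $\Delta_+$.

*(a) Reduction to a ball.* The defect in $L$ is compact. Triangulate $L$, and apply (F1) to the boundaries of the finitely many $m$-simplices that meet the defect, keeping the other $m$-simplices fixed. The defect in $L$ then lies in finitely many disjoint balls. Since $L$ is connected, it lies in the interior of one smooth closed ball $R\subset L$.

Shrink the chart at $y$ so that it misses $R$ and the system is the same genuine submersion on every $O_i$. Let $\Delta'$ be a smaller concentric cube. From each sheet of $L$ other than $\sigma$, delete the part lying over $\overline{\Delta'}$. Call the rest of the sector $L^-$. It is connected, because $\Delta_-\setminus\overline{\Delta'}$ is connected for $m\ge2$.

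Attach $\Delta'$ to $L^-$ along $\Delta'_-\subset\sigma$, and call the result $L^+$. This connected manifold is Hausdorff, since $Y$ is Hausdorff and the points over $u_1=0$ belong to $W$. The system induces on $L^+$ a formal submersion $(f,\alpha)$ with defect in $\operatorname{int}R$.

*(b) Completion to $m$ components.* Join $\partial R$ to a point of $\Delta'_+$ by an embedded arc $\gamma$ outside $R$. Near the contractible set $R\cup\gamma$ the bundle $\ker\alpha$ is trivial. So there is an $\mathbb R^{m-k}$-valued form $\beta$ with $(\alpha,\beta)$ invertible.

Apply (F2) to $P=\partial R\cup\gamma$. For a sufficiently fine approximation, $(f,g)$ is a local diffeomorphism near $h(P)$, the ball $h(R)\subset L^-$ contains the defect in its interior, and $h(\gamma)$ ends in $\Delta'_+$. Inside $h(R)$, cut off $g$ and interpolate linearly between $dg$ and $\beta$. On an open neighborhood $\Omega$ of $h(R\cup\gamma)$ we obtain a formal submersion $(\Phi,\Lambda)$ to $\mathbb R^m$. Its first $k$ components are $(f,\alpha)$, and its defect lies in $h(R)$. If $k=m$, we simply take $h=\mathrm{id}$ and $(\Phi,\Lambda)=(f,\alpha)$.

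Let $z$ be the first point of $h(\gamma)$ on $\Delta'\cap\{u_1=0\}$. Let $Q\subset(\Omega\cap\Delta')\setminus h(R)$ be an open cube of half-width $\delta$ centered at $z$, with coordinates $(u_1,v)$. The component $\Omega^-$ of $\Omega\cap L^-$ containing $Q_-$ also contains $h(R)$.

*(c) Folding.* Take a second copy $\widehat Q$ of $Q$, and define

$$\kappa:\widehat Q\to Q,\qquad\kappa(u_1,v)=(-u_1^2/\delta,\,v).$$

It maps each half $\widehat Q_\pm$ diffeomorphically onto $Q_-$. Glue $\widehat Q$ to $\Omega^-$ by $\kappa:\widehat Q_-\to Q_-$, obtaining a connected manifold $\widehat\Omega$. Extend $\kappa$ by the identity on $\Omega^-$. It has a fold along $\Sigma=\widehat Q\cap\{u_1=0\}$.

Apply (F3) to the form $\kappa^*\Lambda$ and the map $G_0=\Phi\circ\kappa$. For $A$ take the complement of a connected, relatively compact open set that contains $h(R)$ and meets $\Sigma$. We get a map $G:\widehat\Omega\to\mathbb R^m$ that equals $\Phi\circ\kappa$ outside a compact set, and whose only singularity is a fold along $\Sigma$.

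We may arrange that

$$G=\Psi\circ\kappa\quad\text{near }\Sigma,\tag{4}$$

where $\Psi$ is a local diffeomorphism near $Q\cap\{u_1=0\}$, equal to $\Phi$ outside a compact subset of $Q$. To see this, extend the immersion $G|_\Sigma$ to such a map $\Psi$, sending $u_1<0$ to the side covered by $G$. Near $\Sigma$ we have $G=\Psi\circ\lambda$ for a unique smooth $\lambda$ with $\lambda(0,v)=(0,v)$. Since $\lambda$ is a fold with values in $\{u_1\le0\}$, it has the form $(-w^2/\delta,\lambda')$, where $w$ is $u_1$ times a positive smooth function. Thus $\lambda=\kappa\circ\theta$ with $\theta=(w,\lambda')$. This $\theta$ is a germ of diffeomorphism along $\Sigma$. It fixes $\Sigma$ pointwise, preserves the sides, and is the identity outside a compact set. Linear interpolation with the identity, followed by isotopy extension, extends it to a compactly supported diffeomorphism of $\widehat Q$. Replacing $G$ by $G\circ\theta^{-1}$ gives (4).

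*(d) Unfolding.* Define local diffeomorphisms

$$\Phi_1=G\ \text{ on }\Omega^-,\qquad \Phi_2=G\circ(\kappa|_{\widehat Q_+})^{-1}\ \text{ on }Q_-.$$

By (4), both equal $\Psi$ near $u_1=0$. Extend both by $\Psi$ to a strip $0\le u_1\le\varepsilon$. On $Q\cap\{u_1\le\varepsilon\}$ write

$$\Phi_2=\Phi+\eta,\qquad d\Phi_2=a\,d\Phi,$$

where $a$ takes values in $GL(m,\mathbb R)$. Outside a compact subset of $Q$ we have $(\eta,a)=(0,1)$.

Extend $(\eta,a)$ to $u_1\ge\varepsilon$ by composing with a decreasing homeomorphism $[\varepsilon,\delta)\to(-\delta,\varepsilon]$ in the variable $u_1$. Use the pair $(\Phi+\eta,a\,d\Phi)$ to extend both $\Phi_1$ and $\Phi_2$ formally over $Q_+$.

The first $k$ components give formal submersions $s_1$ on $\Omega^-\cup Q$ and $s_2$ on $Q$. Each differs from $(f,\alpha)$ only on a compact set, so we may extend $s_1$ by $(f,\alpha)$ to $L^+$. They agree near $Q\cap\{u_1\ge0\}$, and their defects lie in $Q_+$.

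*(e) The new system.* Let $I_\sigma\subset I$ be the indices that form the sheet $\sigma$. The set $q^{-1}(L^-)$, together with the copies of $\Delta'$ in the $O_i$ for $i\in I_\sigma$, is a finite covering of $L^+$. On it use the pullback of $s_1$. On the copies of $Q$ in the other $O_i$ use $s_2$. These two regions are disjoint, by the deletion in (a) and because $L$ has no sheet over $\Delta_+$. Elsewhere keep the old system.

A class over a point of $Q_-$ lies in a single sheet, so all its members receive the same germ. Over points of $Q$ with $u_1\ge0$, the germs of $s_1$ and $s_2$ coincide. At all other points of $Y$ the germs are pulled back from $L^-$ or are unchanged. We therefore have a system. Its defect misses $W\cup L$, and any new defect lies in sheets over $\Delta_+$.

Finally, apply Step 4 to $L_p,L_{p-1},\dots,L_1$ in this order, using the junctions in $(*)$. Each application creates defect only in sectors of smaller index. After the last one the defect is empty. $\Box$

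**Theorem 8.** *Let $n\geq3$, and let $K$ be any compact set without equilibria.*

*(a) The system is $(n-1)$-Hamiltonian near $K$ if and only if $K$ is tame and some neighborhood of $K$ has no core and carries $n-1$ independent invariant continuous 1-forms.*

*(b) Let $K$ be nontrapping and $1\le k\le n-1$. The system is $k$-Hamiltonian near $K$ if and only if some neighborhood of $K$ has no core and $TM/\mathbb RX$ has $k$ independent continuous sections over $K$.*

**Proof.** Necessity follows from Lemma 3, with the forms $dH_a$. Sufficiency in (a) follows from Theorem 7 and Lemma 5. In (b) we first apply Lemma 6. This may shrink the neighborhood, but a core in a smaller open set is also a core in a larger one. $\Box$

## 4. Dynamical Systems in $\mathbb R^n$

Let $K\subset\mathbb R^n$. The *index* of a bounded component $\Omega$ of $\mathbb R^n\setminus K$ is the Brouwer degree $\deg(\tilde X,\Omega,0)$ of any continuous extension $\tilde X$ of $X|_K$. If $X$ is defined on $\Omega$ and has isolated zeros, this is the sum of their indices.

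Write $n=2^{4a+b}n'$ with $n'$ odd and $0\le b\le3$, and put $\rho(n)=8a+2^b$. Let $N(K)$ be the largest $k$ for which the system is $k$-Hamiltonian near $K$, with $N(K)=0$ if there is none.

**Theorem 9.** *Let $K\subset\mathbb R^n$ be compact and nontrapping, $n\ge3$. If every neighborhood of $K$ has a core, then $N(K)=0$. Otherwise*

$$N(K)=\begin{cases}
n-1,&n\text{ odd, all indices zero},\\
0,&n\text{ odd, some index nonzero},\\
n-1,&n\text{ even, all indices even},\\
\rho(n)-1,&n\text{ even, some index odd}.
\end{cases}$$

**Proof.** By Theorem 8(b) we must count the independent sections of $X^\perp$ over $K$. This bundle is the pullback of $TS^{n-1}$ by $X/|X|$. The count parallels that of Bredon and Kosinski [12] for stably parallelizable manifolds.

Extend $X|_K$ to a map $S^n\to\mathbb R^n$ with finitely many zeros. Enclose the zeros in each component of $S^n\setminus K$ in one ball within that component, always taking a ball in the unbounded component. The complement of these balls contains $K$ and is homotopy equivalent to a wedge of $(n-1)$-spheres. The degrees of the normalized extension on these spheres are the indices. If they all vanish, $X^\perp$ is trivial.

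Let $n$ be odd. A nowhere zero section of $X^\perp$ gives a homotopy from $X$ to $-X$ on $K$ without zeros. Each index then equals its negative and so vanishes. This settles odd $n$.

Let $n$ be even. The first column of the orthogonal matrix $1-2xx^{T}$ defines a map $S^{n-1}\to S^{n-1}$ of degree $\pm2$. Hence every map of even degree lifts to $O(n)$, and $X^\perp$ is trivial when all indices are even. In all cases, the Radon–Hurwitz fields on $S^{n-1}$ give $\rho(n)-1$ independent sections.

It remains to bound the number $k\geq1$ of sections when some component $\Omega$ has odd index $d$. Orthonormalize $X$ and the sections to get an $n\times(k+1)$ matrix $E(x)$ on $\partial\Omega$, and extend it continuously to $\overline\Omega$. For $v\in S^k$ define a self-map of $S^n=\mathbb R^n\cup\{\infty\}$ by

$$g_v(x)=\frac{E(x)v}{1-|E(x)v|}\quad\text{if }x\in\Omega\text{ and }|E(x)v|<1,$$

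and $g_v(x)=\infty$ otherwise. This family is continuous, each $g_v$ has degree $d$, and $g_{-v}=-g_v$. It therefore gives a fiberwise map of degree $d$ over $\mathbb RP^k$, from the trivial $S^n$-bundle to the sphere bundle of $n\xi\oplus\mathbb R$. Here $\xi$ is the canonical line bundle.

We use two theorems of Adams [13]. First, if there is a fiberwise map of degree $\pm d$ between two sphere bundles over a finite complex, then their $|d|^e$-fold Whitney sums are fiber homotopy equivalent for some $e$ (part I, Theorem 1.1). Second, in the group of stable fiber homotopy classes over $\mathbb RP^k$, the order of $\xi$ is $2^{\phi(k)}$ (part II, Example 6.3). Here $\phi(k)$ counts the integers $0<j\le k$ with $j\equiv0,1,2,4\pmod 8$.

Thus $2^{\phi(k)}$ divides $|d|^en$. As $d$ is odd, it divides $n$, which is equivalent to $k\le\rho(n)-1$. $\Box$

**Corollary 10.** *Let $K\subset\mathbb R^n$, $n\geq3$, be a nontrapping compact set with connected complement. The following are equivalent.*

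1. *Some neighborhood of $K$ has no core.*
2. *Near $K$ there is a continuous invariant function without local maxima.*
3. *The system is Hamiltonian near $K$.*
4. *The system is $(n-1)$-Hamiltonian near $K$.*
5. *There is a local diffeomorphism from a neighborhood of $K$ to $\mathbb R^n$ that takes $X$ to $\partial_n$.*

**Proof.** There are no indices, so Theorem 9 gives $1\Rightarrow4$. The map $(H_1,\dots,H_{n-1},\tau)$, with $\tau$ from Lemma 6, gives $4\Rightarrow5$. Pulling back $\partial_n\wedge\partial_1$ gives $5\Rightarrow3$. Lemma 3 gives $3\Rightarrow2\Rightarrow1$. $\Box$

Pulling back $\partial_n\wedge\partial_1+\partial_2\wedge\partial_3+\cdots$ gives Hamiltonian formulations of every even rank from $2$ to $n$, including a symplectic one when $n$ is even. Also, condition 1 is purely topological. For these sets, super-integrability therefore depends only on the topological type of the phase portrait.

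**Example 1.** A core can occur in a ball in $\mathbb R^3$. For the Hopf flow on $S^3$, take a closed embedded disc $D$ that is transverse to the flow and meets every orbit [11]. Such a disc is obtained by joining finitely many disjoint transversal discs with thin transversal bands. Then $S^3\setminus D$ is diffeomorphic to $\mathbb R^3$, and the restricted field has no zeros and no bounded half-orbits.

Let $C$ be the complement in $S^3$ of a thin open flow box over a slightly larger disc. Every boundary point of $C$ is $C$-connected to an interior point of $C$. Hence $C$ is a core in every open set containing it, and the system is not Hamiltonian near any ball containing $C$. Since $\mathbb R^3$ is contractible, no characteristic class detects this obstruction.

**Example 2.** Let $n=2l\ge4$ and consider

$$\dot x=-x,\qquad\dot y=y,\qquad x,y\in\mathbb R^l.$$

The invariant function $x\cdot y$ has no critical points in $\mathbb R^n\setminus\{0\}$, so this set has no core. Its compact subsets are all nontrapping. For the unit sphere the index is $(-1)^l$, and so $N=\rho(n)-1$. In $\mathbb R^6$, for instance, the system is Hamiltonian near the sphere but does not have two independent invariant functions there.

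In $\mathbb R^4$ it is 3-Hamiltonian near every compact subset of $\mathbb R^4\setminus\{0\}$. It is not 3-Hamiltonian on the whole punctured space. Indeed, for nonzero $x,y$ the points $(x,\varepsilon y)$ and $(\varepsilon x,y)$ lie on one orbit. Every continuous invariant function therefore satisfies $H(x,0)=H(0,y)$, and is constant on the punctured plane $y=0$. At most two such functions can be independent there. Thus compactness cannot be dropped from Theorem 8.

Theorem 9 divides the dynamical systems near a nontrapping compact set in $\mathbb R^n$ into three classes.

**Class A.** $N(K)=n-1$. The conclusions of [1] hold on a whole neighborhood of $K$.

**Class B.** $0<N(K)<n-1$. Then $n$ is even, $n\ne4,8$, some index is odd, and $N(K)=\rho(n)-1$. By Example 2 this class occurs in every such dimension.

**Class C.** $N(K)=0$. Either every neighborhood of $K$ has a core, or $n$ is odd and some index is nonzero. No Poisson structure of any rank makes the system Hamiltonian.

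Consequently, for $n\geq3$, Hamiltonian implies $(n-1)$-Hamiltonian near all nontrapping compact sets in $\mathbb R^n$ exactly when $n$ is odd, $n=4$ or $n=8$.
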